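# A short proof of asymptotic normality for two-way crossed mixed effect models

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lyu, Sisson and Welsh showed that the normal-theory maximum likelihood estimator in the balanced two-way crossed mixed model is asymptotically normal as the numbers of rows, columns and replicates diverge. Their theorem needs neither normality nor rate restrictions. We give a short, self-contained proof of it. One least squares inequality traps every solution of the likelihood equations in an explicit box, whose width is negligible on the scale of the central limit theorem. No Hessian, Taylor expansion of the score or covering argument is needed. The same proof applies to restricted maximum likelihood (REML).

## 1. Introduction

Linear mixed models with crossed random effects describe responses that are classified by several factors at once. They are usually fitted by maximizing a Gaussian likelihood or its restricted version [12], whether or not the data are Gaussian. The estimators are defined implicitly, the data do not split into independent clusters, and different parameters are estimated at different rates. These features complicate the large-sample theory.

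Early results for Gaussian mixed models are due to Hartley and Rao [4] and Miller [9], and to Amemiya [1] for two-way error components. Jiang [5] developed a general theory for estimating variance components without normality. Lyu and Welsh [8] obtained explicit joint limits for regression coefficients and variance components in the nested error model with growing clusters. Lyu, Sisson and Welsh [7] did the same for crossed effects. More recently, Jiang, Wand and Ghosh [6] treated crossed random slopes and unequal cell sizes, assuming normality, no interaction and restrictions on the rates. The result of [7] is not contained in these works, and we know of no second proof of it.

The model of [7] is

$$
y_{ijk}=\xi_0+x_i^{(a)T}\xi_1+x_j^{(b)T}\xi_2+x_{ij}^{(ab)T}\xi_3+x_{ijk}^{(w)T}\xi_4+\alpha_i+\beta_j+\gamma_{ij}+e_{ijk},\tag{1}
$$

with rows $i=1,\dots,g$, columns $j=1,\dots,h$ and replicates $k=1,\dots,m$, so that $n=ghm$. The covariates are fixed. The last four terms are independent, centered random effects and errors.

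The proof in [7] linearizes the whole score uniformly on a shrinking neighborhood of the true parameter, by a covering argument that goes back to Bickel [2]. It rests on six lemmas about the score and the sixteen blocks of its derivative, with the calculations completed in a supplement.

We avoid linearizing the score. The likelihood equations say that each of four eigenvalues of the covariance matrix equals a residual sum of squares divided by its degrees of freedom, up to a bounded change in the divisor. These sums of squares depend on the unknown eigenvalues through generalized least squares. However, the fitted coefficients achieve a least squares criterion no larger than the true coefficients do. This alone shows that the dependence is worth only $O_p(1)$ further degrees of freedom. Existence and the expansion of the variance estimators follow together, for every solution of the equations. What remains is linear algebra and a central limit theorem for independent summands.

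Several ingredients are classical. The decomposition into strata is that of Nelder [10] and Searle and Henderson [13]. Equations that set stratum variances equal to sums of squares over adjusted degrees of freedom appear in Nelder [11]. Residual sums of squares from separate regressions in each stratum were used by Swamy and Arora [14]. Breusch [3] brackets the solutions of the likelihood equations in the one-way model, by a different argument based on monotone iteration. Our contribution is the use of inequality (14) below, and the proof that results from it. The only outside theorems we need are Brouwer's fixed point theorem and Lyapunov's central limit theorem.

Section 2 sets up the notation and the estimating equations. Section 3 states the results, Section 4 interprets them, and Section 5 proves them. Section 6 contains closing comments.

## 2. Notation

We write $|\cdot|$ for the Euclidean norm and $\|\cdot\|$ for the Frobenius norm. A dot marks a true parameter value. Let $\bar J_a=a^{-1}1_a1_a^T$ and $C_a=I_a-\bar J_a$.

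To treat the four levels of (1) together, we number them $r=1,\dots,4$. Level $r$ has a vector $v_r=(v_{r\ell})$ of $N_r$ effects with variance $\sigma_r^2$. Each effect is shared by $m_r=n/N_r$ observations.

| $r$ | $v_r$ | $N_r$ | $m_r$ | $P_r$ | $d_r=\operatorname{rank}P_r$ | $\lambda_r$ |
|---|---|---|---|---|---|---|
| 1 | $\alpha$ | $g$ | $hm$ | $C_g\otimes\bar J_h\otimes\bar J_m$ | $g-1$ | $\lambda_3+hm\sigma_1^2$ |
| 2 | $\beta$ | $h$ | $gm$ | $\bar J_g\otimes C_h\otimes\bar J_m$ | $h-1$ | $\lambda_3+gm\sigma_2^2$ |
| 3 | $\gamma$ | $gh$ | $m$ | $C_g\otimes C_h\otimes\bar J_m$ | $(g-1)(h-1)$ | $\lambda_4+m\sigma_3^2$ |
| 4 | $e$ | $n$ | $1$ | $I_g\otimes I_h\otimes C_m$ | $gh(m-1)$ | $\sigma_4^2$ |

Together with $P_0=\bar J_n$, the $P_r$ are mutually orthogonal projections that sum to $I_n$. Their ranges are the *strata*. Our numbering of the $\lambda_r$ differs from that of [7]. Write $s\prec r$ when level $s$ is coarser than level $r$, so that $1\prec3$, $2\prec3$ and $1,2,3\prec4$. Sums over levels run from 1 to 4.

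In matrix form, (1) reads

$$
y=\xi_01_n+X\zeta+u,\qquad u=\sum_rZ_rv_r .
$$

Here $X=[X_1,\dots,X_4]$ has $p=p_1+\dots+p_4$ columns, $\zeta=[\xi_1^T,\dots,\xi_4^T]^T$, and

$$
Z_1=I_g\otimes1_h\otimes1_m,\quad Z_2=1_g\otimes I_h\otimes1_m,\quad Z_3=I_g\otimes I_h\otimes1_m,\quad Z_4=I_n .
$$

Direct multiplication gives $Z_r^TZ_r=m_rI_{N_r}$ and $Z_rZ_r^T=m_r(P_0+\sum_{s\preceq r}P_s)$. Hence

$$
V=\operatorname{Var}(u)=\lambda_0P_0+\sum_r\lambda_rP_r,\qquad \lambda_0=\lambda_1+\lambda_2-\lambda_3 .
$$

The columns of $X_r$ lie in the range of $Z_r$, so

$$
P_sX_r=0\quad\text{unless } s\preceq r\qquad(1\le r,s\le4).\tag{2}
$$

Let $\bar x_r=n^{-1}X_r^T1_n$. Define the centered covariates $x_{r\ell}$ by $P_rX_r=Z_r[x_{r1},\dots,x_{rN_r}]^T$. For $r=1,\dots,4$ they are

$$
x_i^{(a)}-\bar x^{(a)},\qquad x_j^{(b)}-\bar x^{(b)},\qquad x_{ij}^{(ab)}-\bar x_{i.}^{(ab)}-\bar x_{.j}^{(ab)}+\bar x^{(ab)},\qquad x_{ijk}^{(w)}-\bar x_{ij}^{(w)},
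$$

where a bar denotes an average over the omitted indices. Thus $\sum_\ell x_{r\ell}=0$. Put

$$
\hat D_r=N_r^{-1}\sum_\ell x_{r\ell}x_{r\ell}^T=n^{-1}X_r^TP_rX_r .
$$

The parameter is $\omega=[\xi_0,\xi_1^T,\sigma_1^2,\dots,\xi_4^T,\sigma_4^2]^T$, and the parameter space $\Omega$ requires all four variances to be positive. The variances correspond linearly and bijectively to $\lambda=(\lambda_1,\dots,\lambda_4)$ in

$$
\Lambda=\{\lambda:0<\lambda_4<\lambda_3<\min(\lambda_1,\lambda_2)\}.
$$

With $\bar R=\bar y-\xi_0-\sum_r\bar x_r^T\xi_r$, the Gaussian log-likelihood $l$ satisfies

$$
-2l=n\log2\pi+\log\lambda_0+\frac{n\bar R^2}{\lambda_0}+\sum_r\Big\{d_r\log\lambda_r+\frac{|P_r(y-X\zeta)|^2}{\lambda_r}\Big\}.\tag{3}
$$

Let $H(\lambda)=\sum_rX^TP_rX/\lambda_r$. This matrix is invertible whenever all the $\hat D_r$ are. Indeed, if $P_rX\zeta=0$ for all $r$, then (2) gives $\xi_4=0$, $\xi_3=0$, $\xi_2=0$ and $\xi_1=0$ in turn. Define

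$$
\zeta(\lambda)=\arg\min_\zeta\sum_r\frac{|P_r(y-X\zeta)|^2}{\lambda_r},\qquad Q_r(\lambda)=|P_r\{y-X\zeta(\lambda)\}|^2 .
$$

Both are continuous on $\Lambda$.

The estimating equations are $\psi(\omega)=\nabla l(\omega)=0$, and we may differentiate in the coordinates $(\xi_0,\zeta,\lambda)$. The equation for $\xi_0$ is $\bar R=0$. Where it holds, the term $n\bar R^2/\lambda_0$ has zero gradient. So, once every $d_r>1$, the estimating equations are equivalent to

$$
\bar R=0,\qquad\zeta=\zeta(\lambda),\qquad\lambda_r=G_r(\lambda):=\frac{Q_r(\lambda)}{d_r+c_r(\lambda)}\quad(r=1,\dots,4).\tag{4}
$$

Here $c_r=\lambda_r\,\partial\log\lambda_0/\partial\lambda_r$, that is, $(c_1,\dots,c_4)=(\lambda_1,\lambda_2,-\lambda_3,0)/\lambda_0$. We shall use only that

$$
c_r\text{ is continuous and }|c_r|\le q:=p+1\text{ on }\Lambda.\tag{5}
$$

## 3. Asymptotic Normality Theorem

**Condition A.**

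1. Model (1) holds with $\dot\omega\in\Omega$.
2. $g,h,m\to\infty$ and $g/h\to\eta\in[0,\infty]$.
3. All the $v_{r\ell}$ are independent. For each $r$ they are identically distributed with mean zero, and $\operatorname E|v_{r1}|^{4+\delta}<\infty$ for some $\delta>0$.
4. The covariates come from a fixed infinite array. As $\min(g,h,m)\to\infty$, we have $\bar x_1\to\mu_1$ and $\bar x_2\to\mu_2$, and for each $r$,
$$
\hat D_r\to D_r\text{ positive definite},\qquad N_r^{-1}\sum_\ell|x_{r\ell}|^{2+\delta}=O(1),\qquad\|P_rX\|^2=O(n).
$$

Condition A4 is slightly weaker than its counterpart in [7]. That paper asks for positive definite limits of the four matrices $n^{-1}X^TP_rX$, with the blocks that vanish by (2) removed.

**Theorem 1** (Lyu, Sisson and Welsh [7]). *Suppose Condition A holds with $\eta<\infty$. Put $\dot\tau=\dot\sigma_1^2+\eta\dot\sigma_2^2$ and*

$$
K=\operatorname{diag}(gI_{p_1+2},\,hI_{p_2+1},\,ghI_{p_3+1},\,nI_{p_4+1}).
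$$

*With probability tending to one, $\psi(\omega)=0$ has a solution in $\Omega$. Any measurable choice of solution $\hat\omega$ satisfies $|K^{1/2}(\hat\omega-\dot\omega)|=O_p(1)$ and*

$$
K^{1/2}(\hat\omega-\dot\omega)=B^{-1}K^{-1/2}\phi+o_p(1).\tag{6}
$$

*The components of $\phi$, ordered as in $\omega$, are*

$$
\phi_{\xi_0}=\frac1{\dot\tau}\Big(\sum_i\alpha_i+\eta\sum_j\beta_j\Big),\qquad
\phi_{\xi_r}=\frac1{\dot\sigma_r^2}\sum_\ell x_{r\ell}v_{r\ell}+1_{\{r\le2\}}\,\bar x_r\phi_{\xi_0},\qquad
\phi_{\sigma_r^2}=\frac1{2\dot\sigma_r^4}\sum_\ell(v_{r\ell}^2-\dot\sigma_r^2).
$$

*The matrix $B$ is*

$$
B=\dot\tau^{-1}\nu\nu^T+\operatorname{diag}(0,B_1,\dots,B_4),\qquad B_r=\operatorname{diag}\Big(\frac{D_r}{\dot\sigma_r^2},\frac1{2\dot\sigma_r^4}\Big),
$$

*where $\nu=[1,\mu_1^T,0,\eta^{1/2}\mu_2^T,0,\dots,0]^T$. Moreover, $K^{1/2}(\hat\omega-\dot\omega)\xrightarrow{D}N(0,F)$ with*

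$$
F=\begin{bmatrix}f_0&f_1^T&\eta^{1/2}f_2^T&0&0\\ f_1&F_1&0&0&0\\ \eta^{1/2}f_2&0&F_2&0&0\\0&0&0&F_3&0\\0&0&0&0&F_4\end{bmatrix},\qquad
F_r=\begin{bmatrix}\dot\sigma_r^2D_r^{-1}&0\\0&\operatorname Ev_{r1}^4-\dot\sigma_r^4\end{bmatrix},
$$

$$
f_0=\dot\tau+\dot\sigma_1^2\mu_1^TD_1^{-1}\mu_1+\eta\dot\sigma_2^2\mu_2^TD_2^{-1}\mu_2,\qquad
f_r=\begin{bmatrix}-\dot\sigma_r^2D_r^{-1}\mu_r\\ \operatorname Ev_{r1}^3\end{bmatrix}\quad(r=1,2).
$$

*If $\eta=\infty$, the statement for $\eta=0$ holds with rows and columns interchanged. The intercept is then normalized by $h^{1/2}$.*

**Remarks.**

1. The quantities $\phi$, $B$ and $F$ are those of [7], written in blocks. To recover the expanded forms of $\phi_{\xi_1}$ and $\phi_{\xi_2}$ given there, use
$$
\frac1{\dot\sigma_1^2}-\frac1{\dot\tau}=\frac{\eta\dot\sigma_2^2}{\dot\sigma_1^2\dot\tau},\qquad\frac1{\dot\sigma_2^2}-\frac\eta{\dot\tau}=\frac{\dot\sigma_1^2}{\dot\sigma_2^2\dot\tau}.
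$$
Reading $\eta$ as $g/h$ in $\phi$, or $\bar x_1,\bar x_2$ as their limits, changes $K^{-1/2}\phi$ by $o_p(1)$.

2. The theorem in [7] concerns one suitably chosen solution. Our proof covers all solutions at no extra cost.

3. As in [7], Condition A does not mention $\bar x_3$ or $\bar x_4$. Appendix A shows that A4 implies
$$
\min(g,h)\,|\bar x_r|^2/N_r\to0\qquad(r=3,4).\tag{7}
$$
This is our only use of the fixed array. If the covariates change with $(g,h,m)$, or if A4 is assumed only along the sequence in A2, the proof is unchanged provided (7) holds, as it does for bounded means. In that setting (7) is also necessary for (6), as we note in Step 4 of the proof.

The REML estimating equations are $\nabla l_A=0$, where $l_A=l-\frac12\log\det(X_+^TV^{-1}X_+)$ and $X_+=[1_n,X]$.

**Theorem 2.** *Under Condition A, Theorem 1 also holds for the REML estimating equations. In particular, any solution $\hat\omega_R$ satisfies $K^{1/2}(\hat\omega_R-\hat\omega)=o_p(1)$.*

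## 4. Interpreting and Using the Results

Consider the normalized sums

$$
M_r=N_r^{-1/2}\sum_\ell v_{r\ell},\qquad U_r=N_r^{-1/2}\sum_\ell x_{r\ell}v_{r\ell},\qquad T_r=N_r^{-1/2}\sum_\ell(v_{r\ell}^2-\dot\sigma_r^2).
$$

We shall prove (6) by establishing the three expansions

$$
N_r^{1/2}(\hat\sigma_r^2-\dot\sigma_r^2)=T_r+o_p(1),\tag{8}
$$

$$
N_r^{1/2}(\hat\xi_r-\dot\xi_r)=D_r^{-1}U_r+o_p(1),\tag{9}
$$

$$
g^{1/2}(\hat\xi_0-\dot\xi_0)=(M_1-\mu_1^TD_1^{-1}U_1)+\eta^{1/2}(M_2-\mu_2^TD_2^{-1}U_2)+o_p(1).\tag{10}
$$

To first order, then, the slope and variance at each level are estimated as if the effects at that level were observed. The levels are linked only through the intercept. Since the expansions hold for every solution, first-order inference does not depend on which stationary point in $\Omega$ an algorithm finds.

## 5. Proofs

Section 5.1 uses two short lemmas on sums of independent variables, which are proved in Section 5.3. Throughout, we use the following consequences of the table and Condition A2:

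$$
\frac{d_r}{N_r}\to1,\qquad\frac{\dot\lambda_r}{m_r}\to\dot\sigma_r^2,\qquad\frac{N_s}{N_r}=\frac{m_r}{m_s}\to0\quad\text{if }s\prec r.\tag{11}
$$

### 5.1. Proof of Theorem 1

The model and Condition A are symmetric in rows and columns, so we may assume $\eta<\infty$. By Lemma 2, $M_r$, $U_r$ and $T_r$ are $O_p(1)$.

**Step 1: a box that contains all solutions.** Let $\Pi_r$ be the orthogonal projection onto the range of $P_rX$, and put

$$
S_r=|(P_r-\Pi_r)u|^2,\qquad W=\sum_r|\Pi_ru|^2/\dot\lambda_r .
$$

Since $\operatorname E|\Pi_ru|^2=\dot\lambda_r\operatorname{rank}\Pi_r$, we have $\operatorname EW\le4p$. Thus $W=O_p(1)$, and Lemma 1(ii) gives

$$
S_r/\dot\lambda_r=|P_ru|^2/\dot\lambda_r+O_p(1)=d_r+N_r^{1/2}\{T_r/\dot\sigma_r^2+o_p(1)\}.
$$

Define

$$
a_r=\frac{S_r}{d_r+q},\qquad b_r=\frac{S_r}{d_r-q-2W},\qquad\mathcal B=\prod_r[a_r,b_r].
$$

Both denominators are $d_r+O_p(1)$. Therefore

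$$
\text{both }\frac{a_r}{\dot\lambda_r}\text{ and }\frac{b_r}{\dot\lambda_r}\text{ equal }1+N_r^{-1/2}\{T_r/\dot\sigma_r^2+o_p(1)\}.\tag{12}
$$

By (11) and (12), with probability tending to one we have $\dot\lambda_r/2\le a_r\le b_r$ for all $r$, and $\mathcal B\subset\Lambda$. We work on this event.

The projection $P_r-\Pi_r$ annihilates $1_n$ and $X$. So for every $\zeta$,

$$
|P_r(y-X\zeta)|^2=S_r+|\Pi_r(y-X\zeta)|^2.\tag{13}
$$

In particular $Q_r\ge S_r$, and (5) gives $G_r\ge a_r$ throughout $\Lambda$.

Now let $\lambda\in\Lambda$ satisfy $\lambda_r\ge a_r$ for all $r$. Comparing the minimizer $\zeta(\lambda)$ with $\dot\zeta$ and using (13), we get

$$
\sum_r\frac{Q_r(\lambda)-S_r}{\lambda_r}\le\sum_r\frac{|\Pi_ru|^2}{\lambda_r}\le2W .
$$

Every term on the left is nonnegative, so

$$
S_r\le Q_r(\lambda)\le S_r+2W\lambda_r.\tag{14}
$$

For $\lambda\in\mathcal B$, it follows that

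$$
a_r\le G_r(\lambda)\le\frac{S_r+2Wb_r}{d_r-q}=b_r .
$$

Thus $G=(G_1,\dots,G_4)$ maps the compact convex set $\mathcal B$ continuously into itself. By Brouwer's theorem it has a fixed point, which yields a solution of (4).

Conversely, any fixed point $\hat\lambda\in\Lambda$ has $\hat\lambda_r=G_r(\hat\lambda)\ge a_r$. Then (14) gives $(d_r-q)\hat\lambda_r\le S_r+2W\hat\lambda_r$, which says that $\hat\lambda_r\le b_r$. So *every solution has $\hat\lambda\in\mathcal B$*. The fixed points form a compact set, and the lexicographically smallest is one measurable choice.

**Step 2: the variance components.** By Step 1, (11) and (12), we have $\hat\lambda_r/\dot\lambda_r\to1$ in probability and

$$
N_r^{1/2}(\hat\lambda_r-\dot\lambda_r)/m_r=T_r+o_p(1).
$$

For $r=4$ this is (8). For $r\le3$ we have $\sigma_r^2=(\lambda_r-\lambda_t)/m_r$, where $t=3$ if $r\le2$ and $t=4$ if $r=3$. The extra term is

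$$
N_r^{1/2}(\hat\lambda_t-\dot\lambda_t)/m_r=(N_r/N_t)^{3/2}O_p(1)=o_p(1),
$$

so (8) holds for all $r$.

**Step 3: the slopes.** Put

$$
\Delta_r=N_r^{1/2}(\hat\xi_r-\dot\xi_r),\qquad w_s=\dot\lambda_s/\hat\lambda_s=1+o_p(1),\qquad A_{sr}=(N_r\dot\lambda_s)^{-1/2}P_sX_r .
$$

The normal equations for $\zeta(\hat\lambda)$ become

$$
\sum_t\Big(\sum_sw_sA_{sr}^TA_{st}\Big)\Delta_t=\sum_sw_s\dot\lambda_s^{-1/2}A_{sr}^Tu\qquad(r=1,\dots,4).\tag{15}
$$

For $s\ne r$ we have $\|A_{sr}\|\to0$. Indeed, either $A_{sr}=0$ by (2), or $s\prec r$ and $\|A_{sr}\|^2=O(N_s/N_r)$ by A4 and (11). For $s=r$,

$$
A_{rr}^TA_{rr}=(m_r/\dot\lambda_r)\hat D_r\to D_r/\dot\sigma_r^2 .
$$

Hence the coefficient matrix in (15) converges in probability to the invertible matrix $\operatorname{diag}(D_1/\dot\sigma_1^2,\dots,D_4/\dot\sigma_4^2)$.

On the right of (15), the vector $\dot\lambda_s^{-1/2}A_{sr}^Tu$ has mean zero and covariance $A_{sr}^TA_{sr}$. The terms with $s\ne r$ are therefore $o_p(1)$. The term with $s=r$ is $U_r/\dot\sigma_r^2+o_p(1)$ by Lemma 1(i). Solving (15) gives (9).

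**Step 4: the intercept and the conclusion.** The mean of $u$ is $\sum_rN_r^{-1/2}M_r$, so the equation $\bar R=0$ reads

$$
g^{1/2}(\hat\xi_0-\dot\xi_0)=\sum_r(g/N_r)^{1/2}(M_r-\bar x_r^T\Delta_r).
$$

The terms $r=3,4$ are $o_p(1)$ by (7), because $g=O(\min(g,h))$. The terms $r=1,2$ give (10). (By (9) and Lemma 2, $(\Delta_3,\Delta_4)$ has a nonsingular normal limit, so the last two terms cannot be negligible unless (7) holds.)

Write $\Delta=K^{1/2}(\hat\omega-\dot\omega)$, $M=M_1+\eta^{1/2}M_2$ and

$$
\chi=\Big[0,\ \frac{U_1^T}{\dot\sigma_1^2},\ \frac{T_1}{2\dot\sigma_1^4},\ \dots,\ \frac{U_4^T}{\dot\sigma_4^2},\ \frac{T_4}{2\dot\sigma_4^4}\Big]^T .
$$

By (8)–(10), $\Delta=O_p(1)$ and

$$
\nu^T\Delta=M+o_p(1),\qquad\operatorname{diag}(0,B_1,\dots,B_4)\Delta=\chi+o_p(1).
$$

Also $g^{-1/2}\phi_{\xi_0}=M/\dot\tau+o_p(1)$, so the definition of $\phi$ gives

$$
K^{-1/2}\phi=\dot\tau^{-1}M\nu+\chi+o_p(1)=B\Delta+o_p(1).
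$$

The matrix $B$ is positive definite, because each $B_r$ is and the first entry of $\nu$ is 1. This proves (6).

Finally, (8)–(10) express $\Delta$, up to $o_p(1)$, as a fixed linear function of the four independent vectors in Lemma 2. Hence $\Delta$ is asymptotically normal with mean zero. By that lemma:

- $(D_r^{-1}U_r,T_r)$ has limiting covariance $F_r$.
- For $r=1,2$, the variable $M_r-\mu_r^TD_r^{-1}U_r$ has limiting variance $\dot\sigma_r^2(1+\mu_r^TD_r^{-1}\mu_r)$, and limiting covariance $f_r$ with $(D_r^{-1}U_r,T_r)$.

These are the entries of $F$. ∎

### 5.2. Proof of Theorem 2

Centering the columns of $X$ does not change $\det(X_+^TV^{-1}X_+)$, and it makes the matrix block diagonal. So the determinant equals $(n/\lambda_0)\det H(\lambda)$. Up to a constant, $-2l_A$ is therefore (3) with $\log\lambda_0$ replaced by $\log\det H(\lambda)$. The REML equations are (4) with

$$
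c_r=\lambda_r\frac{\partial\log\det H}{\partial\lambda_r}=-\operatorname{tr}(H^{-1}X^TP_rX)/\lambda_r .
$$

These functions are continuous and nonpositive, and they sum to $-p$. Thus (5) holds and Section 5.1 applies word for word. Both estimators satisfy (6), which gives the last assertion. ∎

### 5.3. Lemmas for the random effects

**Lemma 1.** *Under Condition A, for each $r$,*

(i) $\;N_r^{-1/2}X_r^TP_ru/\dot\lambda_r=U_r/\dot\sigma_r^2+o_p(1)$;

(ii) $\;N_r^{-1/2}(|P_ru|^2/\dot\lambda_r-d_r)=T_r/\dot\sigma_r^2+o_p(1)$.

*Proof.* (i) Since $Z_r^TZ_r=m_rI$, we have $X_r^TP_rZ_rv_r=m_rN_r^{1/2}U_r$. Hence

$$
N_r^{-1/2}X_r^TP_ru/m_r-U_r=N_r^{-1/2}X_r^TP_r(u-Z_rv_r)/m_r .
$$

The vector $P_r(u-Z_rv_r)$ has covariance $(\dot\lambda_r-m_r\dot\sigma_r^2)P_r$. So the right side has mean zero and covariance $(\dot\lambda_r/m_r-\dot\sigma_r^2)\hat D_r\to0$. Multiplying by $m_r/\dot\lambda_r\to\dot\sigma_r^{-2}$ gives (i).

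(ii) Stack the vectors $v_s/\dot\sigma_s$ into one vector $z$. Then $u=Lz$, where $L=[\dot\sigma_1Z_1,\dots,\dot\sigma_4Z_4]$ and $LL^T=\dot V$. Because $P_r\dot VP_r=\dot\lambda_rP_r$, the matrix $\Gamma=L^TP_rL/\dot\lambda_r$ is an orthogonal projection of rank $d_r$. Let $\Gamma_0$ be the coordinate projection onto the $r$th block of $z$, which has rank $N_r$. Then

$$
\operatorname{tr}(\Gamma\Gamma_0)=\dot\sigma_r^2\operatorname{tr}(Z_r^TP_rZ_r)/\dot\lambda_r=d_rm_r\dot\sigma_r^2/\dot\lambda_r .
$$

By (11), the matrix $A=\Gamma-\Gamma_0$ satisfies

$$
\|A\|^2=d_r+N_r-2d_rm_r\dot\sigma_r^2/\dot\lambda_r=o(N_r).
$$

The entries of $z$ are independent and standardized, with bounded fourth moments. So

$$
\operatorname{Var}(z^TAz)=\sum_iA_{ii}^2(\operatorname Ez_i^4-1)+2\sum_{i\ne j}A_{ij}^2=O(\|A\|^2)=o(N_r).
$$

Since

$$
z^TAz-\operatorname E(z^TAz)=\big(|P_ru|^2/\dot\lambda_r-d_r\big)-N_r^{1/2}T_r/\dot\sigma_r^2,
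$$

Chebyshev's inequality gives (ii). ∎

**Lemma 2.** *Under Condition A, the four vectors $(M_r,U_r^T,T_r)^T$ are independent, and*

$$
\begin{bmatrix}M_r\\U_r\\T_r\end{bmatrix}\xrightarrow{D}N\left(0,\begin{bmatrix}\dot\sigma_r^2&0&\operatorname Ev_{r1}^3\\0&\dot\sigma_r^2D_r&0\\ \operatorname Ev_{r1}^3&0&\operatorname Ev_{r1}^4-\dot\sigma_r^4\end{bmatrix}\right).
$$

*Proof.* The $r$th vector depends only on $v_r$, which gives independence. It is the sum over $\ell$ of the independent centered vectors

$$
N_r^{-1/2}\big(v_{r\ell},\ x_{r\ell}^Tv_{r\ell},\ v_{r\ell}^2-\dot\sigma_r^2\big)^T .
$$

Since $\sum_\ell x_{r\ell}=0$, its covariance is the displayed matrix with $\hat D_r$ in place of $D_r$. By A3 and A4, the absolute moments of order $2+\delta/2$ of the summands add up to $O(N_r^{-\delta/4})$. Lyapunov's theorem, applied to each linear combination of the coordinates, gives the limit. ∎

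## 6. Discussion

The variance expansion is short because the regression has fixed dimension. Whatever weights it uses, as long as they are at most twice the true ones, it can move only $O_p(1)$ degrees of freedom between strata. The likelihood and REML adjustments are also bounded, and all these changes are negligible beside fluctuations of order $N_r^{1/2}$. The relative growth of $g$, $h$ and $m$ enters only through the intercept.

Balance is essential to the argument, since it makes the projections $P_r$ independent of the parameters. We make no claim about unequal cell sizes.

## Appendix A. Means of the covariates

We show that A4 implies (7). Fix $r\in\{3,4\}$. For a box of indices $\mathcal I=\{1,\dots,g\}\times\{1,\dots,h\}\times\{1,\dots,m\}$, let $\bar x_{\mathcal I}$ be the mean of the level-$r$ covariate over $\mathcal I$. By A4 there are constants $\kappa$ and $a_0$ such that, whenever all sides of $\mathcal I$ are at least $a_0$,

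$$
n^{-1}\sum_{\mathcal I}|x-\bar x_{\mathcal I}|^2=n^{-1}\sum_s\|P_sX_r\|^2\le\kappa .
$$

Replace each side $a$ by $\max(a_0,\lceil a/2\rceil)$. The resulting box $\mathcal I'$ contains at least one eighth of the points of $\mathcal I$, so Jensen's inequality gives $|\bar x_{\mathcal I'}-\bar x_{\mathcal I}|^2\le8\kappa$. After $O(\log n)$ such steps we reach the fixed cube of side $a_0$. Thus $|\bar x_r|=O(\log n)$.

For $r=3$ the covariate does not depend on $k$, so we may start from $m=a_0$. In both cases, therefore, $|\bar x_r|=O(\log N_r)$. Since $\min(g,h)\le N_r^{1/2}$, (7) follows. ∎
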